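\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\Oz{Oz}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\gldim{gldim}
\newcommand\kk{\Bbbk}
\newcommand\fm{\mathfrak m}
\newcommand\bp{\mathbf p}
\newcommand\bq{\mathbf q}
\newcommand\SP{S_{\bp}}
\newcommand\inv{^{-1}}

\begin{document}

\title[Ozone groups and skew polynomial rings]
{A short proof of the characterization of skew polynomial rings by their ozone groups}
\author{Claude}
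\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Gaddis, Won, and Zhang used the ozone group to recognize skew polynomial rings among the noetherian PI Artin--Schelter regular algebras generated in degree one. We give a short proof of their theorem, based on determinants and traces in the quotient division algebra. The proof does not need generation in degree one. As an application, PI skew polynomial rings in any number of variables are cancellative among connected graded algebras.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

By a theorem of Stafford and Zhang \cite{SZ}, a noetherian Artin--Schelter (AS) regular algebra satisfying a polynomial identity (PI) is an order in a finite-dimensional central division algebra. Chan, Gaddis, Won, and Zhang \cite{CGWZ1,CGWZ2} studied such algebras through the automorphisms that fix the center, and found that these automorphisms detect skew polynomial rings. The purpose of this note is to derive their characterization from linear algebra in the division algebra.

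All algebras are over a field $\kk$ of characteristic zero. For an algebra $A$ with center $Z$, the \emph{ozone group} is
\[ \Oz(A)=\{g\in\operatorname{Aut}(A)\mid g(z)=z \text{ for all } z\in Z\}. \]
An element $w$ is \emph{normal} if $wA=Aw$. An $\mathbb N$-graded algebra is \emph{connected} if $A_0=\kk$. An AS regular algebra is connected graded of finite global dimension, and no other part of the definition will be used.

In Sections~\ref{sec1} and~\ref{sec2} we recover the following known result.

\begin{thmintro}[Theorem~\ref{thmA}]\label{introA}
Let $A$ be a noetherian connected graded PI algebra of finite global dimension. Then $\Oz(A)$ is a finite abelian group whose order divides $\rk_Z(A)$.
\end{thmintro}

Finiteness and divisibility are \cite[Theorem E]{CGWZ2}. Commutativity was left as a question there and was proved by Liu, Wu, and Zhu \cite[Theorem 1.2]{LWZ}.

For scalars $p_{ij}\in\kk^\times$ with $p_{ii}=p_{ij}p_{ji}=1$, the \emph{skew polynomial ring} $\SP$ has generators $x_1,\dots,x_n$ and relations $x_jx_i=p_{ij}x_ix_j$. The ordered monomials form a basis of $\SP$. Our main result is proved in Section~\ref{sec3}.

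\begin{thmintro}[Theorem~\ref{thmB}]\label{introB}
Let $\kk$ be algebraically closed, and let $A$ be a noetherian connected graded PI algebra of finite global dimension. Then $\Oz(A)$ is abelian, and the following conditions are equivalent.
\begin{enumerate}
\item $A$ is isomorphic to some $\SP$.
\item $\left|\Oz(A)\right|=\rk_Z(A)$.
\item $A$ is generated by normal elements.
\item $A^{\Oz(A)}=Z$.
\end{enumerate}
When they hold, the variables of $\SP$ can be taken to be homogeneous in $A$, and of degree one if $A$ is generated in degree one.
\end{thmintro}

This contains the Skew Polynomial Characterization Theorem \cite[Theorem F]{CGWZ2}, in which $A$ is generated in degree one and commutativity of $\Oz(A)$ is included in (2) and (4).

The original proof computes ranks by showing that the smash product $A\#\kk\!\Oz(A)$ is prime, using dualizing complexes and local duality. It obtains finiteness of $\Oz(A)$ from the theory of algebraic groups. It then matches the eigenspaces of $\Oz(A)$ with $Z$-modules of normal elements to get $(2)\Rightarrow(3)$, and proves $(1)\Rightarrow(2)$ and $(3)\Rightarrow(1)$ by separate arguments.

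We go around the cycle in the other direction, $(1)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$, so that the first two steps are immediate. For the last step, the commutator of two eigenvectors of $\Oz(A)$ is invariant, hence central by (4). Its determinant is $1$, so it is a scalar. Thus $A$ has skew commuting generators, and finite global dimension excludes further relations. The equivalence $(2)\Leftrightarrow(4)$ is a count of eigenspaces. Apart from textbook facts, the only result quoted in this proof is the theorem of Stafford and Zhang, which also underlies \cite{CGWZ2}.

Several ingredients have precedents. The first part of Lemma~\ref{lem1} is the Skolem--Noether argument of \cite[Lemma 1.9]{CGWZ2}. The plan of examining eigenvalues and then Jordan blocks comes from \cite[Lemma 3.11]{CGWZ2}, and eigenspace decompositions appear in \cite[Section 4]{CGWZ2}. Taking norms of commutators is a standard device for division algebras. The closest result we know in that setting is due to Reichstein and Vonessen \cite[Appendix]{RV}: an algebraic group acting on a division algebra by inner automorphisms acts through a finite abelian quotient. We know \cite{LWZ} only through the statement quoted in \cite{GV}, and we claim no priority for our proof of commutativity. Finally, Lemma~\ref{lem4} adapts the classical proof that a local ring of finite global dimension is regular \cite[Theorem 19.2]{Mat}. Factoring out a normal generator is also a step in \cite[Lemma 4.11]{CGWZ2}.

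Since generators of any degree are allowed, Theorem~\ref{introB} applies directly to the Zariski cancellation problem. The three-variable case of the next result is \cite[Theorem 4.15]{CGWZ2}.

\begin{thmintro}[Theorem~\ref{thmC}]\label{introC}
Let $\kk$ be algebraically closed and let $\SP$ be PI. If $B$ is a connected graded algebra with $B[t]\cong\SP[t]$, then $B\cong\SP$.
\end{thmintro}

Section~\ref{sec4} contains some comments on the hypotheses.

\section{Definitions, determinants, and traces}\label{sec1}

We begin with the background result mentioned above.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 1.2]{SZ}}]\label{thmSZ}
A noetherian connected graded PI algebra of finite global dimension is a domain and is a finite module over its center.
\end{theorem}

A noetherian connected graded algebra is finitely generated. So over an algebraically closed field, the algebras of Theorem~\ref{thmSZ} satisfy the following hypothesis, which we assume for the rest of this section.

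\begin{hypothesis}\label{hyp}
The field $\kk$ is algebraically closed, and $A$ is a connected graded domain that is a finite module over its center $Z$, with $\dim_\kk A_d<\infty$ for all $d$.
\end{hypothesis}

Let $F$ be the fraction field of $Z$, and put
\[ Q=A\otimes_ZF,\qquad r=\rk_Z(A)=\dim_FQ,\qquad G=\Oz(A). \]
Then $Q$ is a division algebra with center $F$, and each of its elements has the form $az\inv$ with $a\in A$ and $0\ne z\in Z$. The group $G$ acts on $Q$ by $F$-algebra automorphisms. For $a\in Q^\times$, write $\eta_a(u)=a\inv ua$. If $a\inv Aa=A$, for example if $a$ is a nonzero normal element of $A$, then $\eta_a\in G$.

For $u\in Q$, let $N(u)$ and $T(u)$ be the determinant and the trace of left multiplication $L_u$ on the $F$-vector space $Q$. Since $L_{g(u)}=gL_ug\inv$, we have
\begin{equation}\label{inv}
N(g(u))=N(u)\quad\text{and}\quad T(g(u))=T(u)\qquad\text{for all } g\in G.
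\end{equation}
Also, $N\colon Q^\times\to F^\times$ is a homomorphism, $N(z)=z^r$ for $z\in F$, and $T(1)=r$.

\begin{lemma}\label{lem1}
Let $g\in G$. Then $g=\eta_a$ for some nonzero $a\in A$. Moreover, $g$ preserves each $A_d$, acts diagonalizably on it, and satisfies $g^r=1$.
\end{lemma}

\begin{proof}
By the Skolem--Noether theorem, $g=\eta_a$ for some $a\in Q^\times$, and after clearing a central denominator we have $a\in A$. Let $0\ne x\in A_d$. In a graded domain, both the highest and the lowest degree are additive on products. So $a\,g(x)=xa$ forces $g(x)\in A_d$.

If $g(y)=\lambda y$ with $0\ne y\in A_d$ and $\lambda\in\kk$, then $N(y)=\lambda^rN(y)$ by \eqref{inv}. Hence $\lambda^r=1$.

If $g$ is not diagonalizable on $A_d$, a Jordan block gives $x,y\in A_d$ with $y\neq0$, $g(y)=\lambda y$, and $g(x)=\lambda(x+y)$. Then $u=y\inv x$ satisfies $g(u)=u+1$. By \eqref{inv}, $T(u)=T(u)+r$, which is impossible in characteristic zero. So $g$ is diagonalizable on each $A_d$, and $g^r=1$.
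\end{proof}

\begin{lemma}\label{lem2}
Let $a,b\in Q^\times$ and $c=a\inv b\inv ab$. If $c\inv Ac=A$, then $c\in\kk$. As a consequence, $G$ is abelian.
\end{lemma}

\begin{proof}
We have $\eta_c\in G$, so $\eta_c^r=1$ by Lemma~\ref{lem1}. This says that $c^r\in F$. As $N(c)=1$,
\[ c^{r^2}=N(c^r)=1. \]
The polynomial $X^{r^2}-1$ splits over $\kk$ and $Q$ is a domain, so $c\in\kk$.

By Lemma~\ref{lem1}, any two elements of $G$ can be written as $\eta_a$ and $\eta_b$. Conjugation by $a$ and by $b$ preserves $A$, hence so does conjugation by $c$. Thus $ab\in\kk^\times ba$, and $\eta_a$ commutes with $\eta_b$.
\end{proof}

Commuting diagonalizable operators on a finite-dimensional space have a common eigenbasis. Lemmas~\ref{lem1} and~\ref{lem2} therefore show that
\begin{equation}\label{eig}
\text{each $A_d$ has a basis of common eigenvectors of $G$.}
\end{equation}

\section{Proof of Theorem~\ref{introA}}\label{sec2}

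We keep the notation of Section~\ref{sec1}. The following count is the only part of this section needed for Theorem~\ref{introB}.

\begin{lemma}\label{lem3}
Under Hypothesis~\ref{hyp}, the group $G$ is finite and $r=|G|\cdot\dim_FQ^G$.
\end{lemma}

\begin{proof}
For a character $\chi\colon G\to\kk^\times$, let
\[ Q_\chi=\{u\in Q\mid g(u)=\chi(g)u\text{ for all }g\in G\}. \]
These are $F$-subspaces, and $Q=\bigoplus_\chi Q_\chi$ by \eqref{eig}. The set $\Gamma=\{\chi\mid Q_\chi\ne0\}$ is finite because $\dim_FQ$ is finite. It is a group because $Q$ is a division ring.

Since $G$ acts faithfully on $Q$, it embeds in $\Hom(\Gamma,\kk^\times)$. So $G$ is finite and $|G|\le|\Gamma|$. Conversely, $|\Gamma|\le|\Hom(G,\kk^\times)|=|G|$. Finally, $Q_\chi=uQ^G$ for any nonzero $u\in Q_\chi$. Thus $Q$ is a direct sum of $|G|$ subspaces of dimension $\dim_FQ^G$.
\end{proof}

\begin{theorem}[Theorem~\ref{introA}]\label{thmA}
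Let $A$ be a noetherian connected graded PI algebra of finite global dimension. Then $\Oz(A)$ is a finite abelian group whose order divides $\rk_Z(A)$.
\end{theorem}

\begin{proof}
If $\kk$ is algebraically closed, apply Lemmas~\ref{lem2} and~\ref{lem3}.

In general, let $A'=A\otimes_\kk\overline\kk$, whose center is $Z'=Z\otimes_\kk\overline\kk$. By Theorem~\ref{thmSZ} and the Artin--Tate lemma, $Z$ is a finitely generated algebra and $A'$ is a finite $Z'$-module. So $A'$ is noetherian and PI. Extending scalars in a finite free resolution of the trivial module shows that $\gldim A'<\infty$. The $Z$-module $A$ has a free submodule of rank $\rk_Z(A)$ whose quotient is killed by a nonzero element of $Z$. This persists after extending scalars, so $\rk_{Z'}(A')=\rk_Z(A)$. Since $g\mapsto g\otimes1$ embeds $\Oz(A)$ in $\Oz(A')$, the assertion follows from the first case.
\end{proof}

\section{The characterization theorem}\label{sec3}

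In this section $\kk$ is algebraically closed and $\fm=A_{\ge1}$. We use two standard facts about a noetherian connected graded algebra $A$. Homogeneous elements of $\fm$ that span $\fm/\fm^2$ generate $A$, and $\gldim A$ is the projective dimension of the trivial module $\kk=A/\fm$.

\begin{lemma}\label{lem4}
Let $A$ be a noetherian connected graded PI algebra of finite global dimension. Let $x_1,\dots,x_n\in\fm$ be homogeneous elements whose images form a basis of $\fm/\fm^2$, and suppose that $x_jx_i=p_{ij}x_ix_j$ for all $i<j$, where $p_{ij}\in\kk^\times$. Then the surjection $\SP\to A$ is an isomorphism.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $x=x_n$. Then $xA=Ax$ and $x\fm=\fm x$, and $x$ is not a zero divisor by Theorem~\ref{thmSZ}. Let $B=A/Ax$. We claim that $\gldim B<\infty$.

Right multiplication by $x$ is injective on $A$ and on $\fm$, so $\Tor_i^A(\fm,B)=0$ for $i>0$. Applying $-\otimes_AB$ to a finite projective resolution of $\fm_A$ therefore shows that $\fm/\fm x$ has finite projective dimension over $B$. The class of $x$ in $\fm/\fm x$ spans a copy of the trivial module. This copy is a direct summand: a linear functional on $\fm$ that kills $\fm^2$ and sends $x$ to $1$ induces a retraction. Hence $\kk_B$ has finite projective dimension, which proves the claim.

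The induction hypothesis now applies to $B$ and the images of $x_1,\dots,x_{n-1}$. So the Hilbert series of $A$ is
\[ h_A(t)=\frac{h_B(t)}{1-t^{\deg x}}=\prod_{i=1}^n\frac1{1-t^{\deg x_i}}. \]
This is the Hilbert series of $\SP$ with the same degrees assigned to its variables. Thus the surjection is injective.
\end{proof}

\begin{theorem}[Theorem~\ref{introB}]\label{thmB}
Let $A$ be a noetherian connected graded PI algebra of finite global dimension. Then $\Oz(A)$ is abelian, and the following conditions are equivalent.
\begin{enumerate}
\item $A$ is isomorphic to some $\SP$.
\item $\left|\Oz(A)\right|=\rk_Z(A)$.
\item $A$ is generated by normal elements.
\item $A^{\Oz(A)}=Z$.
\end{enumerate}
When they hold, the variables of $\SP$ can be taken to be homogeneous in $A$, and of degree one if $A$ is generated in degree one.
\end{theorem}

\begin{proof}
Hypothesis~\ref{hyp} holds by Theorem~\ref{thmSZ}, and $G=\Oz(A)$ is abelian by Lemma~\ref{lem2}. Since $Q^G=A^GF$ and $A\cap F=Z$, condition (4) is equivalent to $Q^G=F$.

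$(2)\Leftrightarrow(4)$ This is now immediate from Lemma~\ref{lem3}.

$(1)\Rightarrow(3)$ The variables of $\SP$ are normal.

$(3)\Rightarrow(4)$ An element of $A^G$ is fixed by $\eta_w$ for every nonzero normal element $w$. So it commutes with a generating set of $A$, and is central.

$(4)\Rightarrow(1)$ By \eqref{eig}, we may choose homogeneous common eigenvectors $x_1,\dots,x_n\in\fm$ of $G$ whose images form a basis of $\fm/\fm^2$. They have degree one if $A$ is generated in degree one. Each commutator $x_j\inv x_i\inv x_jx_i$ is fixed by $G$, so it lies in $F$. By Lemma~\ref{lem2}, it is a scalar $p_{ij}\in\kk^\times$. Thus $x_jx_i=p_{ij}x_ix_j$, and $A\cong\SP$ by Lemma~\ref{lem4}.
\end{proof}

For the application to cancellation we need a theorem of Gaddis \cite[Theorem 2.4]{Ga}: two skew polynomial rings in the same number of variables are isomorphic if and only if their parameter matrices agree after a simultaneous permutation of rows and columns. It is used here in the same way as in \cite[Theorem 4.15]{CGWZ2}.

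\begin{theorem}[Theorem~\ref{introC}]\label{thmC}
Let $\SP$ be PI. If $B$ is a connected graded algebra with $B[t]\cong\SP[t]$, then $B\cong\SP$.
\end{theorem}

\begin{proof}
As a quotient of $\SP[t]$, the algebra $B$ is noetherian, PI, and generated by normal elements. Also $\gldim B=\gldim B[t]-1=\gldim\SP$. By Theorem~\ref{thmB}, $B\cong S_\bq$ for some $\bq$, and $\bq$ has the same size as $\bp$ because the global dimensions agree.

Now $S_\bq[t]$ and $\SP[t]$ are isomorphic skew polynomial rings. Their matrices are $\bq$ and $\bp$, each bordered by a row and a column of ones, and these agree up to a permutation by the theorem of Gaddis. Indices whose rows consist of ones are interchangeable, so we may assume that the permutation matches the two added indices. It then carries $\bq$ to $\bp$.
\end{proof}

\section{Comments and examples}\label{sec4}

\begin{remark}
Under Hypothesis~\ref{hyp} alone, the same proof shows that each of the conditions (2), (3), and (4) is equivalent to $A$ being generated by homogeneous elements that commute up to scalars. Beyond Theorem~\ref{thmSZ}, finite global dimension serves only to exclude further relations. It is needed for that purpose: the commutative domain $\kk[x,y,z]/(xy-z^2)$ satisfies (2), (3), and (4), but not (1).
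\end{remark}

\begin{remark}
The proof of Theorem~\ref{introB} uses the characteristic only through the condition $r\neq0$ in $\kk$. So the theorem remains true over any algebraically closed field whose characteristic does not divide $\rk_Z(A)$.
\end{remark}

\begin{example}
Lemmas~\ref{lem1}, \ref{lem2}, and~\ref{lem3} can fail when $\kk$ is not algebraically closed. Let $\mathbb H$ be the real quaternions and let $A=\mathbb R\oplus t\,\mathbb H[t]$. This is a connected graded domain, finite of rank $4$ over its center $\mathbb R[t]$. Conjugation embeds the infinite nonabelian group $\mathbb H^\times/\mathbb R^\times$ in $\Oz(A)$. There is no conflict with Theorem~\ref{introA}: the algebra $A\otimes_{\mathbb R}\mathbb C$ is not a domain, so $A$ has infinite global dimension.
\end{example}

\begin{thebibliography}{CGWZ2}

\bibitem[CGWZ1]{CGWZ1}
K. Chan, J. Gaddis, R. Won, and J. J. Zhang,
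\emph{Ozone groups and centers of skew polynomial rings}, arXiv:2302.11471.

\bibitem[CGWZ2]{CGWZ2}
K. Chan, J. Gaddis, R. Won, and J. J. Zhang,
\emph{Ozone groups of Artin--Schelter regular algebras satisfying a polynomial identity}, arXiv:2312.13014.

\bibitem[Ga]{Ga}
J. Gaddis, \emph{Isomorphisms of some quantum spaces}, in: Ring theory and its applications, Contemp. Math. \textbf{609}, Amer. Math. Soc., 2014, 107--116.

\bibitem[GV]{GV}
J. G\'omez and H. Venegas, \emph{The ozone groups of the algebras $B_q(f)$}, arXiv:2608.28868.

\bibitem[LWZ]{LWZ}
S. Liu, Q.-S. Wu, and R. Zhu, \emph{The ozone groups of PI Artin--Schelter regular algebras are abelian}, as cited in \cite{GV}.

\bibitem[Mat]{Mat}
H. Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced Mathematics \textbf{8}, Cambridge University Press, 1986.

\bibitem[RV]{RV}
Z. Reichstein and N. Vonessen, \emph{Group actions on central simple algebras: a geometric approach}, J. Algebra \textbf{304} (2006), 1160--1192; arXiv:math/0408420.

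\bibitem[SZ]{SZ}
J. T. Stafford and J. J. Zhang, \emph{Homological properties of (graded) Noetherian PI rings}, J. Algebra \textbf{168} (1994), 988--1026.

\end{thebibliography}

\end{document}
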